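\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\one}{{\bf 1}}
\newcommand{\sgn}{{\rm sgn}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{A short proof of existence, uniqueness and comparison\\ for unbounded solutions of scalar super-linear BSDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

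\begin{abstract}
We give a short proof of the theorem of Fan, Hu and Tang on scalar backward stochastic differential equations (BSDEs) with generators growing like $|y|(\ln|y|)^{(\lambda+1/2)\wedge1}+|z|(\ln|z|)^{\lambda}$, $\lambda\geq0$. One a priori estimate covers the four ranges of $\lambda$ and gives the integrability of both components of the solution. Applied to large multiples of a difference, it also gives the comparison theorem, both for convex or concave generators and for generators that are one-sided Osgood in $y$ and uniformly continuous in $z$. Only the Lipschitz theory of BSDEs is quoted. For $\lambda>1/2$ we obtain existence and uniqueness under weaker integrability than before. Two items of the original statement are false as printed: a uniqueness clause for sums of generators when $\lambda=1/2$, and a miscopied coefficient. We give counterexamples to these and prove corrected versions. Everything else is proved in full.

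\medskip
\noindent{\it Keywords:} Backward stochastic differential equation, super-linear growth, test function, comparison theorem, non-uniqueness.

\noindent{\it MSC:} 60H10.
\end{abstract}

\section{Introduction}

Throughout, $T>0$ is a finite horizon, $B$ is a $d$-dimensional Brownian motion on a complete probability space $(\Omega,\F,\mathbb P)$, and $(\F_t)_{t\in[0,T]}$ is its augmented filtration. All processes are progressively measurable. Conditions on generators and drifts are meant ${\rm d}\mathbb P\times{\rm d}t$-a.e. We write $\ln^+x:=\ln(x\vee1)$ and $\sgn(x):=\one_{x>0}-\one_{x\leq0}$. A process is of class (D) on an interval if its values at the stopping times of that interval form a uniformly integrable family. The space $\M^q$ consists of the $\R^d$-valued processes $Z$ with $\E[(\int_0^T|Z_t|^2\dd t)^{q/2}]<\infty$.

The equation under study, called BSDE$(\xi,g)$, is
\begin{equation}\label{eq:bsde}
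Y_t=\xi+\int_t^Tg(s,Y_s,Z_s)\dd s-\int_t^TZ_s\cdot{\rm d}B_s,\qquad t\in[0,T].
\end{equation}
Here $\xi$ is real and $\F_T$-measurable, and the real-valued random generator $g$ is always continuous in $(y,z)\in\R\times\R^d$. A solution is a pair $(Y,Z)$ satisfying \eqref{eq:bsde}, with $Y$ continuous and $\int_0^T(|Z_t|^2+|g(t,Y_t,Z_t)|)\dd t<\infty$ a.s.

Let $\lambda,\beta,\gamma\geq0$ with $\beta+\gamma>0$, and let $\alpha\geq0$ be a process for which $A_t:=\int_0^t\alpha_s\dd s$ is finite. With $p:=(\lambda+\frac12)\vee2\lambda$, $\delta:=p\wedge1$ and $0^0:=1$, put, for $x,m\geq0$ and $z\in\R^d$,
\[
h(x,z):=\beta x(\ln^+x)^\delta+\gamma|z|(\ln^+|z|)^\lambda,\qquad
\psi(x,m):=x\exp\big(m\ln^p(1+x)\big).
\]
The function $h$ measures the growth of $g$, and $\psi$ the integrability of the data.

For Lipschitz generators and square-integrable data, \eqref{eq:bsde} was solved by Pardoux and Peng \cite{PP}. For generators of linear growth, the scale $\psi$ with $p=1/2$ was found in \cite{HT}. Uniqueness in that scale was proved in \cite{BHT,OKP}, and the critical case was settled in \cite{FH}. Quadratic generators were treated in \cite{Ko} for bounded data and in \cite{BH06,BH08} for unbounded data. The case $\lambda=1/2$, with moments of high order, was studied in \cite{BE,BKKM}.

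Fan, Hu and Tang \cite[Theorem 7.1]{FHT} covered every $\lambda\geq0$, with explicit thresholds for $m$. (All references to \cite{FHT}, including the corrections below, concern the arXiv version of July 2021.) They use a logarithmic Young inequality, four test functions, a separate estimate of $Z$ for $\lambda=1/2$, and five comparison propositions. Their argument also relies on extremal solutions and stability for quadratic BSDEs \cite{Ko,LF}, on changes of measure controlled by the inequalities of \cite{HT}, and on a comparison theorem for bounded solutions \cite{Fan}. The closest later work is their survey \cite{Survey}, which makes the test function method abstract and treats the exponents $p$ together. It keeps a logarithmic Young inequality, applied with $\gamma^2$ in place of $\gamma^2/2$. It also keeps the quadratic theory, and it has separate comparison theorems for the two types of generators.

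The present proof rests on two simplifications.
\begin{itemize}
\item For $\lambda>0$ the hypothesis on $m$ is a strict inequality. After a large shift of the space variable, only the leading terms in the test function inequality matter. All the thresholds can then be read off one identity, \eqref{eq:Q}, and the quadratic term left over controls $Z$.
\item If $R+NW$ obeys the a priori estimate for every $N\geq1$, and $W_T\leq0$, then $W\leq0$. For convex generators this is the $\theta$-technique of \cite{BH08}. We observe that the Osgood case has the same form once the solution of an ordinary differential equation is subtracted. No change of measure, Bihari inequality or theory of bounded solutions is then needed.
\end{itemize}
The other ingredients are borrowed. The shape of the test function and its use in It\^o's formula come from \cite{FH,FHT}. The approximation combines the inf-convolution of \cite{LSM} with the double truncation and localization of \cite{BH06}, and the passage to the limit is the argument of \cite{Ko}, which we give in full. Working backwards on short intervals appears in \cite{BHT,OKP,FHT}. Bounding a modulus of continuity by affine functions is used in \cite{Jia,FJD}, and barriers are classical in Osgood's uniqueness theorem.

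Two items of \cite[Theorem 7.1]{FHT} cannot be proved, because they are false. The first is uniqueness, for $\lambda=1/2$, when $g$ is the \emph{sum} of generators of the two types (Example \ref{ex:sum}). We prove uniqueness for each type, which is what the abstract of \cite{FHT} announces, and for two classes of sums. The second is a coefficient miscopied from \cite[Section 6]{FHT} (Example \ref{ex:misprint}). We prove the version stated in that section.

Section \ref{sec:2} sets out the assumptions and the tools. Section \ref{sec:3} proves the main theorem for all $\lambda$ at once. Section \ref{sec:4} recovers the statement of \cite{FHT} and treats the two exceptions.

\section{The strategy and the basic tools}\label{sec:2}

We use two elementary properties of $\psi$. For $k\geq1$, the function $\ln^p(1+x+k)-\ln^p(1+x)$ is bounded on $\R_+$. Hence, uniformly for $m$ in a bounded set,
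\begin{equation}\label{eq:shift}
x\leq\psi(x,m)\leq(x+k)e^{m\ln^p(x+k)}\leq\psi(x+k,m)\leq C\big(1+\psi(x,m)\big).
\end{equation}
For $N\geq1$ and $m>0$, since $\ln(1+Nx)/\ln(1+x)\to1$ as $x\to\infty$,
\begin{equation}\label{eq:dilate}
\psi(Nx,m)\leq C_{N,m}\big(1+\psi(x,2m)\big).
\end{equation}

\subsection{Existence}

The assumptions for existence are the following, each for all $(y,z)$.
\begin{itemize}
\item[(EX1)] $|g(t,y,z)|\leq f_t+H(|y|)+c|z|^2$, where $f\geq0$, $\int_0^Tf_t\dd t<\infty$ a.s., $H:\R_+\to\R_+$ is nondecreasing, and $c>0$.
\item[(EX2)] $\sgn(y)g(t,y,z)\leq\alpha_t+h(|y|,z)$.
\end{itemize}

\begin{rmk}
In \cite{FHT}, (EX2) has $|z||\ln|z||^\lambda$ in place of $|z|(\ln^+|z|)^\lambda$. The difference is bounded and can be added to $\alpha$. By \eqref{eq:shift}, this affects only the constants in the estimates. The monotonicity of $H$ is used tacitly in \cite[Proposition 2.1]{FHT} and is stated in \cite{Survey}.
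\end{rmk}

The next lemma is the only result on BSDEs that we quote.

\begin{lem}[\cite{PP,EPQ}]\label{lem:lip}
Let $\xi$ and $g$ be bounded, with $g$ uniformly Lipschitz in $(y,z)$. Then BSDE$(\xi,g)$ has a unique solution with $Y$ bounded and $Z\in\M^2$. Among such data, $Y$ is nondecreasing in $(\xi,g)$.
\end{lem}

\begin{pro}\label{pro:stab}
Let $g^n$ and $g$ satisfy {\rm(EX1)} with the same $f,H,c$, and let $g^n\to g$ locally uniformly in $(y,z)$. Let $(Y^n,Z^n)$ solve BSDE$(\xi^n,g^n)$. Suppose that a.s., for all $t$, $Y^n_t\to Y_t$ and $|Y^n_t|\leq M_t$, where $M$ is a continuous process. Then $(Y,Z)$ solves BSDE$(Y_T,g)$ for some $Z$.
\end{pro}

\begin{proof}
Fix $j>M_0$, and put $\tau:=T\wedge\inf\{t:M_t+\int_0^tf_s\dd s\geq j\}$ and $\bar f:=f+H(j)$. On $[0,\tau]$ we have $|Y^n|\leq j$, and the drift of $Y^n-Y^m$ is bounded in absolute value by
\[
2\bar f+3c|Z^n|^2+2c|Z^n-Z^m|^2.
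\]
Let $\Phi(x):=\cosh((16c+2)x)-1$ and $\Theta:=\frac12\Phi''-2c|\Phi'|$, so that $\Theta\geq1+6c|\Phi'|$. It\^o's formula, with the stochastic integral removed by localization, gives
\begin{equation}\label{eq:kob}
\E\int_0^\tau\Theta(Y^n-Y^m)|Z^n-Z^m|^2\dd t
\leq\E\,\Phi(Y^n_\tau-Y^m_\tau)+\E\int_0^\tau|\Phi'(Y^n-Y^m)|(2\bar f+3c|Z^n|^2)\dd t.
\end{equation}
The same holds with $(0,0)$ in place of $(Y^n,Z^n)$. So $(Z^m\one_{[0,\tau]})$ is bounded in $\M^2$, and a subsequence has a weak limit $Z$.

Fix $n$ and let $m\to\infty$ along this subsequence. The factor $\Theta(Y^n-Y^m)^{1/2}$ converges boundedly, so its product with $Z^n-Z^m$ converges weakly. By lower semicontinuity of the norm, \eqref{eq:kob} holds with $(Y,Z)$ in place of $(Y^m,Z^m)$. Inserting $|Z^n|^2\leq2|Z^n-Z|^2+2|Z|^2$, we get
\[
\E\int_0^\tau|Z^n-Z|^2\dd t\leq\E\,\Phi(Y^n_\tau-Y_\tau)+\E\int_0^\tau|\Phi'(Y^n-Y)|(2\bar f+6c|Z|^2)\dd t\longrightarrow0.
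\]
Thus $g^n(t,Y^n_t,Z^n_t)\to g(t,Y_t,Z_t)$ in measure on $[0,\tau]$, and also in $L^1$, because $\bar f+c|Z^n|^2$ is uniformly integrable there. Both integrals in the equation for $Y^n$ therefore converge uniformly on $[0,\tau]$ in probability, so $(Y,Z)$ satisfies the equation on $[0,\tau]$. The limits $Z$ for different $j$ are consistent, and a.s.\ $\tau=T$ for large $j$.
\end{proof}

It remains to find the bound $M$. Call a continuous process $X\geq0$ a \emph{subsolution}, with integrand $V$, if $\int_0^T|V_t|^2\dd t<\infty$ a.s.\ and
\[
X_t+\int_0^t\big(\alpha_s+h(X_s,V_s)\big)\dd s-\int_0^tV_s\cdot{\rm d}B_s\quad\hbox{is nondecreasing}.
\]
Tanaka's formula provides two kinds of subsolutions.
\begin{itemize}
\item[(S1)] If $(Y,Z)$ solves a BSDE whose generator satisfies (EX2), then $|Y|$ is a subsolution with integrand $\sgn(Y)Z$.
\item[(S2)] If ${\rm d}U=-G\dd t+V\cdot{\rm d}B$ and $G\leq\alpha+h(U,V)$ on $\{U>0\}$, then $U^+$ is a subsolution with integrand $\one_{U>0}V$.
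\end{itemize}
We shall bound subsolutions by means of a function $\varphi(t,x)$, increasing in $x$, for which
\[
\LL\varphi(t,x,z):=\varphi_t-\varphi_x\,h(x,z)+\tfrac12\varphi_{xx}|z|^2\geq0.
\]

\subsection{Uniqueness}

The assumptions for uniqueness are as follows.
\begin{itemize}
\item[(UN1)] $g(t,y,z)-g(t,y',z)\leq\rho(y-y')$ whenever $y>y'$. Here $\rho$ is continuous, nondecreasing and concave on $\R_+$, positive except for $\rho(0)=0$, and $\int_0^1{\rm d}x/\rho(x)=\infty$.
\item[(UN2)] $|g(t,y,z)-g(t,y,z')|\leq\kappa(|z-z'|)$, where $\kappa$ is continuous and nondecreasing, with $\kappa(0)=0$.
\item[(UN3)] Either $g$ is a.e.\ convex in $(y,z)$, or it is a.e.\ concave in $(y,z)$.
\end{itemize}

Let $\D_\lambda$ be the set of continuous processes $X$ such that, for every $a\in(0,T)$, there is $\eta>0$ for which $\psi(|X|,\eta)$ is of class (D) on $[a,T]$. By \eqref{eq:dilate}, $\D_\lambda$ is a vector space. It contains the bounded continuous processes, and $\D_\lambda\subset\D_0$. We prove uniqueness in this large space. The size of $\eta$ will not matter, because any $\eta$ suffices for the a priori estimate on a short interval.

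\section{The case of \texorpdfstring{$L\exp(\mu(\ln(1+L))^p)$}{L exp(mu (ln(1+L))p)}-integrable terminal conditions, for all \texorpdfstring{$p\geq1/2$}{p at least 1/2}}\label{sec:3}

For $m>0$, set
\[
F(m):=\one_{\lambda\leq1/2}\Big(\beta+\frac{\gamma^2}{2pm}\Big)+\one_{\lambda\geq1/2}\Big(\beta pm+\frac{\gamma^2}{2}\Big).
\]
We call a function $\mu$ on $[a,b]\subset[0,T]$ an \emph{admissible weight} in the following cases:
\begin{itemize}
\item $\lambda>0$, and $\mu$ is positive and $C^1$, with $\mu'>F(\mu)$ on $[a,b]$;
\item $\lambda=0$, and $\int_0^{\mu(t)}{\rm d}m/F(m)=t-a$, so that $\mu(a)=0$ and $\mu'=F(\mu)$ on $(a,b]$.
\end{itemize}
Admissible weights are strictly increasing and absolutely continuous. Given $\eta>0$, every sufficiently short interval carries an admissible weight $\mu\leq\eta$. This is clear for $\lambda=0$. For $\lambda>0$, take $\mu(t)=\eta/2+(1+F(\eta/2))(t-a)$.

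\begin{pro}\label{pro:test}
Let $\mu$ be admissible on $[a,b]$. There are constants $k\geq e$ and $c_0\geq0$, with $c_0>0$ if $\lambda\geq1/2$, and an absolutely continuous function $\nu\geq0$, such that
\[
\varphi(t,x):=(x+k)\exp\big(\mu(t)\ln^p(x+k)+\nu(t)\big)
\]
satisfies $\LL\varphi\geq c_0\,\varphi\,|z|^2/(x+k)^2$ on $(a,b]\times\R_+\times\R^d$.
\end{pro}

\begin{proof}
Write $u:=\ln(x+k)\geq1$, $r:=p\mu u^{p-1}$ and $w:=|z|/(x+k)$. Since $p\geq1/2$,
\[
\frac{(x+k)\varphi_x}{\varphi}=1+r,\qquad
\frac{(x+k)^2\varphi_{xx}}{\varphi}=r\Big(1+r+\frac{p-1}{u}\Big)\geq r(1+r)\Big(1-\frac1{2u}\Big).
\]
Therefore
\begin{equation}\label{eq:L}
\frac{\LL\varphi}{\varphi}\geq\mu'u^p+\nu'-(1+r)(\beta u^\delta+J),\qquad
J:=\gamma w(\ln^+|z|)^\lambda-\Big(1-\frac1{2u}\Big)\frac{rw^2}{2}.
\end{equation}
We shall bound $J$ by nearly $\gamma^2u^{2\lambda}/(2r)$, and then use the identity
\begin{equation}\label{eq:Q}
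Q:=\frac{1+r}{u^p}\Big(\beta u^\delta+\frac{\gamma^2u^{2\lambda}}{2r}\Big)
=\beta u^{\delta-p}+\frac{\gamma^2}{2p\mu}u^{2\lambda+1-2p}+\beta p\mu\,u^{\delta-1}+\frac{\gamma^2}{2}u^{2\lambda-p}.
\end{equation}
All four exponents on the right are nonpositive. The first two vanish exactly when $\lambda\leq1/2$, and the last two exactly when $\lambda\geq1/2$. Hence $Q\to F(\mu)$ as $u\to\infty$, uniformly on $[a,b]$ if $\mu(a)>0$.

\smallskip
\emph{The case $\lambda>0$.} Take $\nu:=0$. Choose $\eta\in(0,1/5)$ so small that $K:=(1+\eta)^{2\lambda}/(1-5\eta)$ satisfies $\mu'>KF(\mu)$ on $[a,b]$. If $k$ is large, then for all $(t,x,z)$,
\[
\mu'\geq KQ,\qquad\frac1{2u}\leq\eta,\qquad\gamma(\ln^+|z|)^\lambda\leq\gamma(1+\eta)^\lambda u^\lambda+\eta rw.
\]
Only the last inequality needs proof, and only when $\ell:=\ln^+|z|>(1+\eta)u$. In that case $w=e^{\ell-u}\geq e^{\eta\ell/(1+\eta)}$ and $r\geq p\mu(a)/\ell$. Since $\ell\geq\ln k$ is large, $\eta rw\geq\gamma\ell^\lambda$, as required. Completing the square now gives
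\[
J\leq\gamma(1+\eta)^\lambda u^\lambda w-(1-3\eta)\frac{rw^2}{2}\leq K\frac{\gamma^2u^{2\lambda}}{2r}-\eta rw^2.
\]
By \eqref{eq:L}, $\LL\varphi/\varphi\geq(\mu'-KQ)u^p+\eta rw^2\geq\eta rw^2$. If $\lambda\geq1/2$, then $r\geq\mu(a)$ and we take $c_0:=\eta\mu(a)$. Otherwise we take $c_0:=0$.

\smallskip
\emph{The case $\lambda=0$.} Take $k:=e$ and $c_0:=0$. Completing the square, and using $(1-\frac1{2u})^{-1}\leq1+\frac1u$, gives $J\leq(1+\frac1u)\gamma^2/(2r)$. As $r=\mu/(2\sqrt u)$ and $u\geq1$,
\[
(1+r)(\beta\sqrt u+J)\leq\Big(\beta+\frac{\gamma^2}{\mu}\Big)\sqrt u+\frac{\gamma^2}{\mu}+\gamma^2+\frac{\beta\mu}{2}.
\]
Since $\mu'=\beta+\gamma^2/\mu$, the choice $\nu(t):=\mu(t)+(\gamma^2+\beta\mu(b)/2)t$ in \eqref{eq:L} gives $\LL\varphi\geq0$.
\end{proof}

We can now state the main result.

\begin{thm}\label{thm:main}
Let $g$ satisfy {\rm(EX1)} and {\rm(EX2)}, let $\mu$ be admissible on $[0,T]$, and suppose that $\Psi:=\psi(|\xi|+A_T,\mu(T))$ is integrable. Then BSDE$(\xi,g)$ has a solution such that
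\begin{equation}\label{eq:main}
\psi\big(|Y_t|+A_t,\mu(t)\big)+\one_{\lambda>1/2}\,\E\Big[\int_t^T|Z_s|^2\dd s\,\Big|\,\F_t\Big]\leq C\,\E[1+\Psi\,|\,\F_t],\qquad t\in[0,T],
\end{equation}
where $C$ depends only on $\beta,\gamma,\lambda,T$ and $\mu(\cdot)$. In particular, $\psi(|Y|+A,\mu)$ is of class {\rm(D)}, and $Z\in\M^2$ if $\lambda>1/2$. If $\lambda=1/2$, then $Z\in\M^q$ for some $q>1$.

Suppose that $g$ also satisfies either {\rm(UN1)} and {\rm(UN2)}, or {\rm(UN3)}. Then this is the only solution with $Y\in\D_\lambda$, and hence the only one with $\psi(|Y|,\mu)$ of class {\rm(D)}.
\end{thm}

The proof uses the following two propositions.

\begin{pro}\label{pro:est}
Let $\mu,\varphi,k,c_0$ be as in Proposition \ref{pro:test}. Let $X$ be a subsolution with integrand $V$, and put $\bar X:=X+A$. If $\psi(\bar X,\mu)$ is of class {\rm(D)} on $[a,b]$, then for $t\in[a,b]$,
\begin{equation}\label{eq:est}
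\psi\big(\bar X_t,\mu(t)\big)+c_0\,\E\Big[\int_t^b\frac{\varphi(s,\bar X_s)|V_s|^2}{(\bar X_s+k)^2}\dd s\,\Big|\,\F_t\Big]\leq C\,\E\big[1+\psi\big(\bar X_b,\mu(b)\big)\,\big|\,\F_t\big].
\end{equation}
The constant $C$ does not depend on $X$ or $\alpha$.
\end{pro}

\begin{proof}
Since $h$ is nondecreasing in $x$, we have ${\rm d}\bar X\geq-h(\bar X,V)\dd s+V\cdot{\rm d}B$. It\^o's formula applies on all of $[a,b]$, because $\varphi$ is smooth in $(\mu,\nu,x)$ and $\mu,\nu$ are absolutely continuous. As $\varphi_x>0$, it gives
\[
{\rm d}\varphi(s,\bar X_s)\geq\LL\varphi(s,\bar X_s,V_s)\dd s+\varphi_x(s,\bar X_s)V_s\cdot{\rm d}B_s.
\]
By \eqref{eq:shift}, $\psi(x,\mu(s))\leq\varphi(s,x)\leq C(1+\psi(x,\mu(s)))$, so $\varphi(s,\bar X_s)$ is of class (D). Insert Proposition \ref{pro:test}, localize the stochastic integral, and condition on $\F_t$. Uniform integrability and monotone convergence remove the localization and give \eqref{eq:est}.
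\end{proof}

\begin{pro}\label{pro:sign}
Let $R,W,A\in\D_\lambda$ and $W_T\leq0$. If $(R+NW)^+$ is a subsolution for every integer $N\geq1$, then $W\leq0$ on $[0,T]$.
\end{pro}

\begin{proof}
By continuity there is a least $b\in[0,T]$ such that a.s.\ $W\leq0$ on $[b,T]$. Suppose that $b>0$. Put $S:=|R|+|W|+A\in\D_\lambda$, and choose $\eta>0$ with $\psi(S,2\eta)$ of class (D) on $[b/2,T]$. By \eqref{eq:dilate}, $\psi(NS,\eta)$ is of class (D) there for every $N$.

Choose $a\in[b/2,b)$ and an admissible weight $\mu\leq\eta$ on $[a,b]$. Neither depends on $N$. Since $(R+NW)^++A\leq NS$ and $W_b\leq0$, Proposition \ref{pro:est} gives
\[
R_t+NW_t\leq C\,\E\big[1+\psi(|R_b|+A_b,\eta)\,\big|\,\F_t\big],\qquad t\in[a,b].
\]
The right side is finite and independent of $N$. Hence $W\leq0$ on $[a,b]$, contrary to the choice of $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For a continuous function $\chi\geq0$ on $\R^{1+d}$, put
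\[
\chi_n(v):=n\wedge\inf_{v'\in\mathbb Q^{1+d}}\big(\chi(v')+n|v-v'|\big).
\]
These functions are nonnegative, bounded by $n$ and $n$-Lipschitz. They increase to $\chi$, locally uniformly by Dini's theorem. Set
\[
\xi^{n,m}:=\xi^+\wedge n-\xi^-\wedge m,\qquad g^{n,m}:=(g^+)_n-(g^-)_m.
\]
Since $g^{n,m}$ lies between $0$ and $g$, it satisfies (EX1) and (EX2). Lemma \ref{lem:lip} gives bounded solutions $Y^{n,m}$, nondecreasing in $n$ and nonincreasing in $m$. By \eqref{eq:shift}, each process $\psi(|Y^{n,m}|+A,\mu)$ is dominated by a multiple of $1+\Psi$. So (S1) and Proposition \ref{pro:est} give
\begin{equation}\label{eq:M}
|Y^{n,m}_t|\leq\psi\big(|Y^{n,m}_t|+A_t,\mu(t)\big)\leq M_t:=C\,\E[1+\Psi\,|\,\F_t],
\end{equation}
where $M$ is a continuous martingale independent of $n,m$. Apply Proposition \ref{pro:stab} as $n\to\infty$, and again as $m\to\infty$. We obtain a solution $(Y,Z)$ of BSDE$(\xi,g)$, and $Y$ inherits \eqref{eq:M}.

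In particular, \eqref{eq:est} applies to $X=|Y|$, with $|V|=|Z|$. If $\lambda>1/2$, then $p>1$, so $\varphi/(x+k)^2$ has a positive lower bound. This completes the proof of \eqref{eq:main}.

If $\lambda=1/2$, then \eqref{eq:est} shows that $I:=\int_0^T|Z_s|^2/(\bar X_s+k)\dd s$ is integrable. Also $\bar X^{1+\mu(0)}\leq M$, so Doob's weak maximal inequality gives $S:=k+\sup_t\bar X_t\in L^r$ for $1<r<1+\mu(0)$. By H\"older's inequality, $\int_0^T|Z_s|^2\dd s\leq SI\in L^{r/(r+1)}$. Thus $Z\in\M^q$ with $q=2r/(r+1)>1$.

Finally, $Y,A\in\D_\lambda\subset\D_0$, so uniqueness of $Y$ follows from the next proposition. The martingale part of $Y$ then determines $Z$.
\end{proof}

\begin{pro}\label{pro:comp}
Let $(Y,Z)$ and $(Y',Z')$ solve BSDE$(\xi,g)$ and BSDE$(\xi',g')$, with $\xi\leq\xi'$. Then $Y\leq Y'$ in each of the following cases.
\begin{itemize}
\item[\rm(a)] $g$ satisfies {\rm(UN1)} and {\rm(UN2)}, $Y,Y'\in\D_0$, and $g(t,Y'_t,Z'_t)\leq g'(t,Y'_t,Z'_t)$ on $\{Y>Y'\}$.
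\item[\rm(b)] $g$ satisfies {\rm(UN3)} and {\rm(EX2)}, $Y,Y',A\in\D_\lambda$, and $g(t,Y'_t,Z'_t)\leq g'(t,Y'_t,Z'_t)$.
\end{itemize}
The same holds if the assumptions are made on $g'$ and the generators are compared at $(Y,Z)$.
\end{pro}

\begin{proof}
We omit the time variable from the generators.

(a) Fix $\eps>0$, choose $\ell>0$ with $\kappa(\ell)\leq\eps$, and put $L:=(\eps/\ell)\vee(\rho(\eps)/\eps)$. Cutting a segment into pieces of length at most $\ell$ shows that $|g(y,z)-g(y,z')|\leq\eps+L|z-z'|$. As $\rho$ has at most linear growth, we may define $v=v_\eps\geq\eps$ by
\[
\int_\eps^{v(t)}\frac{{\rm d}x}{\rho(x)+\eps}=T-t,\qquad\hbox{so that}\quad v'=-\rho(v)-\eps.
\]
Let $W:=Y-Y'-v$ and $V:=Z-Z'$. Then $W_T\leq0$ and ${\rm d}W=-G\dd t+V\cdot{\rm d}B$, where, by concavity of $\rho$,
\begin{equation}\label{eq:osgood}
G\leq\rho(v+W)-\rho(v)+L|V|\leq LW+L|V|\qquad\hbox{on }\{W>0\}.
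\end{equation}
The resulting bound is homogeneous, so it also holds for $(NG,NW,NV)$. Since $x\leq e+x\sqrt{\ln^+x}$, (S2) shows that $(NW)^+$ is a subsolution for the parameters $(\alpha,\beta,\gamma,\lambda)=(eL,L,L,0)$. Proposition \ref{pro:sign}, with $R=0$, gives $Y-Y'\leq v_\eps(0)$. For every $x_0>0$ we have $\int_\eps^{x_0}{\rm d}x/(\rho(x)+\eps)\to\infty$ as $\eps\downarrow0$. Hence $v_\eps(0)\to0$.

(b) Let $W:=Y-Y'$. If $g$ is convex, put $(U,V):=N(Y,Z)-(N-1)(Y',Z')$, so that $U=Y'+NW$. Then ${\rm d}U=-G\dd t+V\cdot{\rm d}B$ with
\[
G\leq Ng(Y,Z)-(N-1)g(Y',Z')\leq g(U,V).
\]
If $g$ is concave, put $(U,V):=(N-1)(Y,Z)-N(Y',Z')$, so that $U=-Y+NW$ and
\[
G\leq(N-1)g(Y,Z)-Ng(Y',Z')\leq-g(-U,-V).
\]
In both cases $U^+$ is a subsolution, by (EX2) and (S2). Proposition \ref{pro:sign}, with $R=Y'$ or $R=-Y$, gives $W\leq0$.

For the last assertion, apply (a) or (b) to $(-Y',-Z')$ and $(-Y,-Z)$, whose generators are $-g'(-y,-z)$ and $-g(-y,-z)$.
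\end{proof}

\section{Conclusion}\label{sec:4}

We now express Theorem \ref{thm:main} in the terms of \cite{FHT}. Let $\gamma>0$ and $k_\lambda:=2^{2(\lambda-1)^++2\lambda-1}$. The weights of \cite[(4.12), (5.8), (6.13)]{FHT} solve $\mu_\eps'=F_\eps(\mu_\eps)$, $\mu_\eps(0)=\eps$, where
\[
F_\eps(m):=\begin{cases}
\displaystyle\eps m+\frac{\gamma^2(1+\eps)^{2\lambda+2}}{(2\lambda+1)m}+\beta+\eps,&0\leq\lambda<1/2,\\[3mm]
\displaystyle\beta m+\frac{\gamma^2(1+\eps)}{2}\Big(1+\frac1m\Big)+\beta,&\lambda=1/2,\\[3mm]
\displaystyle2\beta\lambda m+\frac{\gamma^2(1+\eps)k_\lambda}{2}\Big(1+\frac1{2\lambda m}\Big)+\eps,&\lambda>1/2.
\end{cases}
\]
The threshold of \cite{FHT} is $\mu_0(T)$, obtained for $\eps=0$.

\begin{cor}\label{cor:FHT}
Let $g$ satisfy {\rm(EX1)} and {\rm(EX2)}, and let $\psi(|\xi|+A_T,\bar m)$ be integrable.
\begin{itemize}
\item[\rm(i)] If $\lambda=0$ and $\bar m=\mu_0(T)$, all conclusions of Theorem \ref{thm:main} hold with $\mu=\mu_0$.
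\item[\rm(ii)] If $\lambda>0$, $\Lambda\geq1$ and $\bar m>\Lambda\mu_0(T)$, they hold with $\mu=\Lambda\mu_\eps$, where $\eps>0$ is the unique number with $\Lambda\mu_\eps(T)=\bar m$.
\end{itemize}
\end{cor}

\begin{proof}
For $\lambda=0$ we have $F_0=F$. For $\lambda,\eps>0$ we have $\Lambda F_\eps(m)>\Lambda F(m)\geq F(\Lambda m)$, so $\Lambda\mu_\eps$ is admissible. The relation $T=\int_\eps^{\mu_\eps(T)}{\rm d}m/F_\eps(m)$ shows that $\mu_\eps(T)$ increases strictly and continuously with $\eps$, from $\mu_0(T)$ to infinity.
\end{proof}

Take $\Lambda=1$, and also $\Lambda=2q3^{2\lambda-1}$ with $q>1$ when $\lambda>1/2$. This gives every assertion of \cite[Theorem 7.1]{FHT} except the two discussed below. It also shows that the factor $2q3^{2\lambda-1}$, required there for uniqueness, is unnecessary.

The first exception is in \cite[Theorems 5.3 and 7.1(iii)]{FHT}. For $\lambda=1/2$, these assert uniqueness whenever $g=g_1+g_2$, with $g_1$ satisfying (UN1) and (UN2) and $g_2$ satisfying (UN3). This fails even among bounded solutions.

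\begin{ex}\label{ex:sum}
Let $d=1$, $\lambda=1/2$ and $\beta,\gamma>0$. The function $\chi(x):=\sin^3(x-1)\one_{[1,1+\pi]}(x)$ is $C^2$ and nonnegative, and
\[
|\chi'|\leq2\sqrt{|\chi'|},\qquad|\chi''|\leq3\chi+4\sqrt{|\chi'|}.
\]
Write $s:=T-t$, and define the bounded processes
\[
Y_t:=s^3\chi(sB_t),\qquad Z_t:=s^4\chi'(sB_t).
\]
By It\^o's formula, ${\rm d}Y=-G\dd t+Z\dd B$ with
\[
G_t=3s^2\chi(sB_t)+s^3B_t\,\chi'(sB_t)-\tfrac12s^5\chi''(sB_t).
\]
All three terms vanish unless $1\leq sB_t\leq1+\pi$. Their absolute values are therefore at most
\[
3|B_t|Y_t,\qquad2(1+\pi)\sqrt{|Z_t|},\qquad\tfrac32T^2Y_t+2T^3\sqrt{|Z_t|},
\]
respectively. So $|G|\leq CD$, where $D:=(1+|B|)Y+\sqrt{|Z|}$. The process $\theta:=\one_{D>0}\,G/D$ is bounded by $C$. Put
\[
g_1(t,z):=\theta_t\sqrt{|z|},\qquad g_2(t,y):=\theta_t(1+|B_t|)y,\qquad g:=g_1+g_2.
\]
Then $(Y,Z)$ and $(0,0)$ are distinct bounded solutions of BSDE$(0,g)$.

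Here $g_1$ satisfies (UN1) and (UN2), $g_2$ is linear, and (EX1) is clear. With $b_t:=C(1+|B_t|)$ we have $b_t|y|\leq b_te^{b_t/\beta}+\beta|y|\ln^+|y|$. Hence $g_1$, $g_2$ and $g$ all satisfy (EX2) with $\alpha_t=b_te^{b_t/\beta}+C'$ for a constant $C'$, and $A_T$ has moments of every order.
\end{ex}

The gap in \cite{FHT} lies in the derivation of (5.26). The terms at times $s>t$ should carry a factor $(1-\theta)^{\mu_\eps(t)-\mu_\eps(s)}$, which is unbounded as the parameter $\theta$ of that proof tends to $1$.

In Example \ref{ex:sum}, $g_1$ is not Lipschitz and $g_2$ depends on $y$. The assertion becomes true if either feature is removed.

\begin{pro}
Let $\lambda=1/2$, and assume the existence hypotheses of Theorem \ref{thm:main}. Let $g=g_1+g_2$, with $g_1$ satisfying {\rm(UN1)} and {\rm(UN2)} and $g_2$ satisfying {\rm(UN3)}. Suppose that $g_1$ is uniformly Lipschitz in $(y,z)$, or that $g_2$ does not depend on $y$. Then there is exactly one solution with $\psi(|Y|,\mu)$ of class {\rm(D)} and $Z\in\M^q$ for some $q>1$.
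\end{pro}

\begin{proof}
After a change of sign we may assume that $g_2$ is convex. Let $(Y,Z)$ and $(Y',Z')$ be two such solutions, and put $\tilde\alpha:=1+\alpha+|Y'|+h(0,Z')$. Since $h(0,z)\leq C_r|z|^r$ for every $r>1$, the variable $\int_0^T\tilde\alpha_t\dd t$ has a finite moment of some order greater than $1$. Thus $\int_0^\cdot\tilde\alpha_t\dd t\in\D_{1/2}$.

If $g_1$ is $L$-Lipschitz, take $U,V,G$ as in the convex case of Proposition \ref{pro:comp}(b). Then
\[
G\leq g(U,V)+2L\big(|U-Y'|+|V-Z'|\big).
\]
If $g_2$ does not depend on $y$, take $\eps,L,W,V$ as in Proposition \ref{pro:comp}(a) for $g_1$, and put $U:=NW$. The bound \eqref{eq:osgood}, multiplied by $N$, acquires the extra term
\[
N\big(g_2(Z)-g_2(Z')\big)\leq g_2(Z'+NV)-g_2(Z')\leq2\alpha+h(0,Z'+NV)+h(0,Z')+\eps+LN|V|.
\]
Here we used $g_2=g(0,\cdot)-g_1(0,\cdot)$ and $|g(0,z)|\leq\alpha+h(0,z)$, which follows from (EX2) by continuity.

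Now $h(0,z+z')\leq C(1+h(0,z)+h(0,z'))$. So in both cases $U^+$ is a subsolution for a multiple of $\tilde\alpha$ and for larger $\beta,\gamma$, all independent of $N$. Proposition \ref{pro:sign} gives $Y\leq Y'$ as before, and equality follows by symmetry.
\end{proof}

The second exception is a misprint. For $\lambda>1/2$, formulas (7.2) and (7.3) of \cite{FHT} are meant to repeat (6.13) and (6.15). However, they have $\frac{k_\lambda}{4\lambda}(1+\frac1m)$ in place of $\frac{k_\lambda}{2}(1+\frac1{2\lambda m})$. For $\lambda\geq1$ we have $k_\lambda\geq2\lambda$, and the proof of Corollary \ref{cor:FHT} covers this version as well. For $1/2<\lambda<1$ we have $k_\lambda<2\lambda$. With $\beta=0$, the misprinted threshold is asymptotic to $\gamma^2k_\lambda T/(4\lambda)$ as $T\to\infty$, so it eventually lies below $\gamma^2T/2$. The next example, in the spirit of \cite{HT}, shows that existence then fails.

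\begin{ex}\label{ex:misprint}
Let $d=1$, $\lambda>1/2$, $\beta=0$ and $0<\bar m<\gamma^2T/2$. Choose $\gamma_1\in(0,\gamma)$ with $\bar m<\gamma_1^2T/2$, and put
\[
g(z):=h(0,z),\qquad\xi:=\exp\Big(\big(B_T^+/(\gamma_1T)\big)^{1/\lambda}\Big).
\]
Since $\ln\psi(\xi,\bar m)\sim\bar mB_T^2/(\gamma_1T)^2$ as $B_T\to+\infty$, the variable $\psi(\xi,\bar m)$ is integrable.

Suppose that BSDE$(\xi,g)$ has a solution with $Y$ of class (D). Then $Y\geq0$, because $g,\xi\geq0$. For $q>0$ we have $g(z)\geq qz-K_q$, where $K_q:=q\exp((q/\gamma)^{1/\lambda})$. Under the Girsanov measure for which $B_t-qt$ is a Brownian motion, $Y_t-K_qt$ is thus a local supermartingale bounded below, hence a supermartingale. The event $\{B_T\geq qT\}$ has probability $1/2$ under this measure, so
\[
Y_0\geq\tfrac12\exp\big((q/\gamma_1)^{1/\lambda}\big)-TK_q.
\]
The right side tends to infinity with $q$, a contradiction.
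\end{ex}

For $\lambda>1/2$ and $\beta=0$ we have $F\equiv\gamma^2/2$, so Theorem \ref{thm:main} applies, with an affine weight, to every $\bar m>\gamma^2T/2$. By Example \ref{ex:misprint}, this threshold cannot be lowered.

\end{document}
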